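# Inversion of coherent backscattering in a quenched, weakly interacting disordered Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the momentum distribution of a weakly interacting Bose gas launched as a plane wave in a weak random potential. Existing kinetic theory predicts that coherent backscattering keeps its full contrast until particles collide. We show that this requires $\lambda=g\rho_0\tau\ll1$, where $g\rho_0$ is the interaction energy and $\tau$ the mean free time. This is a much stronger condition than the rarity of collisions. At leading order in the disorder, we sum the diagrammatic series to all orders in $\lambda$ and obtain the diffusive ring and the backscattering contrast explicitly. The peak turns into a dip for $\lambda\sim1$, before collisions set in, and a short interaction pulse can extinguish backscattering completely. We then include collisions. In two dimensions, the decay of the peak is not a simple exponential, and its rate depends logarithmically on the disorder.

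## I. Introduction

Interference between time-reversed scattering paths is a sensitive probe of coherence in disordered systems. With ultracold atoms it can be followed in time. A gas launched with momentum $\mathbf k_0$ in a random potential spreads over a ring in momentum space, and a coherent backscattering (CBS) peak doubles the distribution at $-\mathbf k_0$ [1,2]. How interactions change this picture is a basic question for quantum gases out of equilibrium.

The present answer is due to Scoquart, Wellens, Delande and Cherroret [3], and is reviewed in [4]. Assuming weak disorder and a collision time $\tau_{\rm NL}\gg\tau$, they derived coupled kinetic equations for the ring and the peak. The equation for the ring also appears in [5]. In that theory, terms of first order in the interaction have no effect, and the peak relaxes exponentially at a rate independent of the disorder.

The stationary problem behaves differently. For a continuous beam, repeated first-order processes can invert the CBS cone [6–9]. Reference [3] observed that in a quench these processes must occur within a time $\tau$ of the midpoint $t/2$. It neglected their repetition because several collisions are unlikely in so short a window.

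In this article we show that these processes survive. Each one costs a factor $\lambda=g\rho_0\tau$, which need not be small when $\tau_{\rm NL}\gg\tau$. We sum them exactly and find that they multiply the CBS signal at each energy by $\cos2\delta$, where $\delta$ is a phase shift for pairs of waves with opposite momenta. First-order terms also reshape the energy distribution during the first few mean free times. Together, these results extend the theory of [3] from $\lambda\ll1$ to any fixed $\lambda$. We also correct its two-dimensional decay rates.

Several ingredients have precedents. The first-order vertices are those of [3,7]. The dominance of forward and pair scattering on a thin energy shell is familiar from Fermi liquids [10] and parametrically excited waves [11]. Echoes caused by an external pulse at $t/2$ were studied in [12], and an echo involving a superconducting pair field at the midpoint in [13]. The role of the pair channel is reminiscent of the Maki–Thompson correction to the conductivity [14]. Our treatment of slow density fluctuations follows [15].

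Sections II and III set up the problem and recall the linear theory. Sections IV and V give the ring and the CBS contrast at all orders in $\lambda$. Collisions are added in Sec. VI, and Sec. VII concludes. Two appendices contain the power counting and the analysis of the contrast.

## II. Momentum-space dynamics

We consider the Gross-Pitaevskii equation (GPE) for $N$ bosons in a periodic box of volume $\mathcal V$, in dimension $d=2$ or $3$, with $\hbar=1$. In momentum space,

$$
i\partial_t\psi_{\mathbf k}=(H\psi)_{\mathbf k}+\mu\sum_{\mathbf k_1,\mathbf k_2}\psi_{\mathbf k_1}\psi_{\mathbf k_2}\psi^*_{\mathbf k_1+\mathbf k_2-\mathbf k}.\tag{1}
$$

Here $\mu=g\rho_0$, $\rho_0=N/\mathcal V$, $\sum_{\mathbf k}|\psi_{\mathbf k}|^2=1$ and $|\psi(0)\rangle=|\mathbf k_0\rangle$. The Hamiltonian is $H=-\nabla^2/2m+V(\mathbf r)-\epsilon_0$, with $\epsilon_0=k_0^2/2m$.

The potential is real and Gaussian, with $\overline{V(\mathbf r)V(\mathbf r')}=\gamma\delta(\mathbf r-\mathbf r')$. The real part of its self-energy is absorbed in the origin of energies. We write $\nu$ for the density of states per unit volume, $\tau=1/(2\pi\nu\gamma)$, $\ell=k_0\tau/m$ and $\xi_{\mathbf k}=k^2/2m-\epsilon_0$. The observable is $n(\mathbf k,t)=\mathcal V\,\overline{|\psi_{\mathbf k}(t)|^2}$.

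Since $\tau_{\rm NL}\sim\epsilon_0/\mu^2$ [3],

$$
\frac{\tau}{\tau_{\rm NL}}\sim\frac{\lambda^2}{k_0\ell},\qquad\lambda\equiv\mu\tau.\tag{2}
$$

Collisions are therefore rare whenever $\lambda^2\ll k_0\ell$. We take $\mathcal V\to\infty$, and then $k_0\ell\to\infty$ at fixed $\lambda$.

Our results are derived in diagrammatic perturbation theory. We keep every diagram of leading order in $1/k_0\ell$, but we do not prove a mathematical bound on the sum of the others. No simulations are reported.

## III. Linear regime

Let $U(t)=e^{-iHt}$. Time-reversal symmetry gives $U^T=U$, where transposition and complex conjugation are taken in position space, so that $|\mathbf k\rangle^*=|-\mathbf k\rangle$. We need two standard weak-disorder results [1,3,16].

First, the diagonal elements of $U$ are self-averaging:

$$
a(t)\equiv\langle\pm\mathbf k_0|U(t)|\pm\mathbf k_0\rangle=e^{-|t|/2\tau}=\int d\epsilon\,A_\epsilon e^{-i\epsilon t}.\tag{3}
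$$

The spectral function is $A_\epsilon=\tau/(2\pi|z|^2)$, with $z\equiv\frac12-i\epsilon\tau$.

Second, the off-diagonal elements are of order $\mathcal V^{-1/2}$. For $t,t'\gg\tau$ and $\mathbf k$ away from $\pm\mathbf k_0$, the ladder series gives

$$
\mathcal V\,\overline{U_{\mathbf k\mathbf k_0}(t)U^*_{\mathbf k\mathbf k_0}(t')}=\frac1\nu\int d\epsilon\,A_{\epsilon-\xi_{\mathbf k}}A_\epsilon\,e^{-i\epsilon(t-t')}.\tag{4}
$$

At $\mathbf k=-\mathbf k_0$ the crossed series doubles this value. The linear backscattering amplitude

$$
b(t)\equiv\langle-\mathbf k_0|U(t)|\mathbf k_0\rangle
$$

thus becomes a stationary random signal with power spectrum $2A_\epsilon^2/\nu\mathcal V$. The height of the ring is $\rho_{\max}=\tau/\pi\nu$.

## IV. Diffusive ring at all orders: theory

### A. Leading diagrams

We expand Eq. (1) in $V$ and $\mu$ and average over the disorder. Appendix A shows that a diagram survives the limit $k_0\ell\to\infty$, at fixed $t/\tau$, only if each interaction vertex satisfies one of the conditions

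$$
\mathbf k_1=\mathbf k,\qquad\mathbf k_2=\mathbf k,\qquad\mathbf k_1+\mathbf k_2=0\tag{5}
$$

for all values of the loop momenta.

We may therefore restrict the sum in Eq. (1) to the union of these three sets. For $\mathcal V\to\infty$ the restriction retains exactly the diagrams that obey (5), because imposing a condition that does not hold identically costs a factor $1/\mathcal V$. Counting each term once, the restricted sum is, for $\mathbf k\neq0$,

$$
2\psi_{\mathbf k}+\Delta\,\psi^*_{-\mathbf k}-\left(|\psi_{\mathbf k}|^2+2|\psi_{-\mathbf k}|^2\right)\psi_{\mathbf k},\qquad\Delta\equiv\sum_{\mathbf p}\psi_{\mathbf p}\psi_{-\mathbf p}=\psi^T\psi.\tag{6}
$$

We call $\Delta$ the pair field.

The only macroscopic amplitude is the coherent mode $\phi\equiv\psi_{\mathbf k_0}$. The subtracted terms in (6) thus matter only at $\mathbf k=\pm\mathbf k_0$, the remainder being a vector of norm $O(1/\mathcal V)$. We remove the uniform shift $2\mu$ by a global phase and write $y\equiv\psi_{-\mathbf k_0}$. This gives

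$$
i\partial_t|\psi\rangle=H|\psi\rangle+\mu\Delta|\psi^*\rangle-\mu|\phi|^2\Big(\phi|\mathbf k_0\rangle+2y|-\mathbf k_0\rangle\Big).\tag{7}
$$

Translation invariance makes the averages of $\Delta$ and $y$ vanish, and both are of order $\mathcal V^{-1/2}$. Equation (7) can then be solved by an expansion in $\mathcal V^{-1/2}$, with no expansion in $\lambda$.

### B. Energy distribution

At zeroth order we drop $\Delta$ and $y$. The solution is

$$
|\psi^0(t)\rangle=\int_{0^-}^tds\,j(s)\,U(t-s)|\mathbf k_0\rangle,\qquad j(s)=\delta(s)+i\mu|\phi(s)|^2\phi(s).\tag{8}
$$

Projecting on $\langle\mathbf k_0|$ and using Eq. (3) gives $\dot\phi=-\phi/2\tau+i\mu|\phi|^2\phi$. Hence

$$
\phi(t)=e^{-t/2\tau}\exp\left[i\lambda\left(1-e^{-t/\tau}\right)\right].\tag{9}
$$

The frequency of the coherent mode drifts as the mode empties, because its mean-field energy differs from that of the scattered particles.

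For $t\gg\tau$, Eq. (8) becomes $|\psi^0\rangle=J(H)U(t)|\mathbf k_0\rangle$. Here $J(\epsilon)=\int ds\,j(s)e^{i\epsilon s}=z\hat\phi(\epsilon)/\tau$, and $\hat\phi(\epsilon)=\int_0^\infty ds\,\phi(s)e^{i\epsilon s}$. The normalized energy distribution is therefore

$$
P_\epsilon=A_\epsilon|J(\epsilon)|^2=\frac{|\hat\phi(\epsilon)|^2}{2\pi\tau}.\tag{10}
$$

For $u>0$, set $w=e^{-u/\tau}$. Equation (9) then gives the Fourier transform

$$
\tilde P(u)\equiv\int d\epsilon\,P_\epsilon e^{-i\epsilon u}=\frac1\tau\int_0^\infty ds\,\phi(s+u)\phi^*(s)=\frac{\sqrt w\,h(w)}{i\lambda},\qquad h(w)\equiv\frac{e^{i\lambda(1-w)}-1}{1-w}.
$$

Expanding at small $u$ shows that $P$ is centered at $-\mu/2$. This shift compensates the growth of the interaction energy per particle from $\mu/2$ to $\mu$, as energy conservation requires.

All our results can be expressed through one function,

$$
\mathcal D_\epsilon\equiv1-\mu\int\frac{P_{\epsilon'}\,d\epsilon'}{\epsilon-\epsilon'+i0}=1+i\mu\int_0^\infty du\,e^{i\epsilon u}\tilde P(u),\qquad{\rm Im}\,\mathcal D_\epsilon=\pi\mu P_\epsilon.\tag{11}
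$$

Inserting $\tilde P$, we obtain

$$
\mathcal D(z)=1+\int_0^1dw\,w^{z-1}h(w)=1+\sum_{n\ge1}\frac{(i\lambda)^n}{n\,z(z+1)\cdots(z+n-1)}.\tag{12}
$$

### C. Ring profile

Away from $\pm\mathbf k_0$, the terms omitted in Eq. (8) change $\psi_{\mathbf k}$ only by $O(1/\mathcal V)$. Equation (4) then gives the diffusive background $n_D(\mathbf k)=\nu^{-1}\int d\epsilon\,A_{\epsilon-\xi_{\mathbf k}}P_\epsilon$. Convolution with the Lorentzian $A$ shifts $z$ by $1/2$, so that

$$
n_D(\mathbf k)=\frac{\rho_{\max}}\lambda\,{\rm Im}\,\mathcal D(1-i\xi_{\mathbf k}\tau),\qquad n_D(|\mathbf k|=k_0)=\rho_{\max}\frac{{\rm Si}\,\lambda}{\lambda}.\tag{13}
$$

We used $\mathcal D(1)=1-{\rm Cin}\,\lambda+i\,{\rm Si}\,\lambda$, where ${\rm Si}\,\lambda=\int_0^\lambda dv\,(\sin v)/v$ and ${\rm Cin}\,\lambda=\int_0^\lambda dv\,(1-\cos v)/v$.

## V. CBS at all orders: theory

### A. Equations for the pair field

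At first order in $\mathcal V^{-1/2}$, Eq. (7) gives

$$
|\delta\psi(t)\rangle=-i\mu\int_0^tds\,U(t-s)\Big[\Delta(s)|\psi^{0*}(s)\rangle-2|\phi(s)|^2y(s)|-\mathbf k_0\rangle\Big].
$$

We have omitted a source along $|\mathbf k_0\rangle$ due to the fluctuations of $\phi$. It reaches $y$ and $\Delta$ only through $b$, hence at order $1/\mathcal V$.

We now form $y=y^0+\langle-\mathbf k_0|\delta\psi\rangle$ and $\Delta=\Delta^0+2\psi^{0T}\delta\psi$. Using $U^T=U$, we find

$$
y(t)=y^0(t)-i\mu\int_0^tds\left[K_1(t,s)\Delta(s)-2a(t-s)|\phi(s)|^2y(s)\right],\tag{14}
$$

$$
\Delta(t)=\Delta^0(t)-2i\mu\int_0^tds\left[K_2(t,s)\Delta(s)-2K_3(t,s)|\phi(s)|^2y(s)\right].\tag{15}
$$

The kernels are

$$
K_1=\langle\psi^0(s)|U(t-s)|\mathbf k_0\rangle,\quad K_2=\langle\psi^0(s)|U(t-s)|\psi^0(t)\rangle,\quad K_3=\langle\mathbf k_0|U(t-s)|\psi^0(t)\rangle.
$$

By Eq. (8) they are integrals of $j$ and $a$, so they are not random. The sources are linear in $b$:

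$$
y^0(t)=\int_{0^-}^tds\,j(s)b(t-s),\qquad\Delta^0(t)=\int_{0^-}^t\!ds\int_{0^-}^t\!ds'\,j(s)j(s')\,b(2t-s-s').
$$

Equations (14) and (15) are closed, linear, and valid at any $t/\tau$.

The last formula explains why the small field $\Delta$ matters. Without interactions, $\Delta(s)=b(2s)$: the pair field at time $t/2$ equals the backscattering amplitude at time $t$. The term $\Delta\psi^*$ in Eq. (7) emits a phase-conjugate wave. This wave retraces its paths, refocuses on $-\mathbf k_0$ at time $t$, and interferes with the CBS amplitude.

### B. Contrast plateau

For $t\gg\tau$, the terms containing $|\phi|^2$ only produce transients, and the kernels become

$$
K_1=\int d\epsilon\,A_\epsilon J^*(\epsilon)e^{-i\epsilon(t-2s)},\qquad K_2=\int d\epsilon\,P_\epsilon e^{-2i\epsilon(t-s)}.\tag{16}
$$

In particular, $K_1$ is concentrated at $|s-t/2|\lesssim\tau$.

Consider one Fourier component $b(t)=e^{-i\epsilon t}$, for which $y^0=Je^{-i\epsilon t}$ and $\Delta^0=J^2e^{-2i\epsilon t}$. By Eq. (11), the solution of Eq. (15) is $\Delta=\Delta^0/\mathcal D_\epsilon$. The time integral in Eq. (14) is $\int ds\,K_1e^{-2i\epsilon s}=\pi A_\epsilon J^*e^{-i\epsilon t}$. Therefore

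$$
y=y^0\left(1-\frac{i\pi\mu P_\epsilon}{\mathcal D_\epsilon}\right)=y^0\,\frac{1+e^{-2i\delta_\epsilon}}2,\qquad\delta_\epsilon\equiv\arg\mathcal D_\epsilon.\tag{17}
$$

This solution is stable. Equation (11) shows that ${\rm Im}\,\mathcal D\ne0$ for ${\rm Im}\,\epsilon>0$, so there is no growing mode. A zero on the real axis would require $J=0$, and such a mode would not couple to $y$.

Inserting the power spectrum of $b$ gives $n(-\mathbf k_0)=(2/\nu)\int d\epsilon\,A_\epsilon P_\epsilon\cos^2\delta_\epsilon$. For $\tau\ll t\ll\tau_{\rm NL}$, the contrast $C=n(-\mathbf k_0)/n_D(k_0)-1$ thus has the plateau value

$$
\boxed{\,C(\lambda)=\frac1{{\rm Si}\,\lambda}\int d\epsilon\,A_\epsilon\,({\rm Im}\,\mathcal D_\epsilon)\cos2\delta_\epsilon\,}\tag{18}
$$

with $\mathcal D$ given by Eq. (12). This is our central result. It is an even function of $\lambda$, has no adjustable parameter, and is the same in two and three dimensions. The theory of [3] gives $C=1$ in this time window.

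### C. Inversion of the peak

Appendix B derives three properties of Eq. (18). At weak coupling,

$$
C=1-5\lambda^2+O(\lambda^4).\tag{19}
$$

The linear term vanishes, in agreement with [3]. The quadratic term exceeds $\tau/\tau_{\rm NL}$ by a factor of order $k_0\ell$. It is about 5% at the value $\lambda\simeq0.1$ used in the simulations of [3].

For every $\lambda>0$,

$$
1+C(\lambda)\le\frac{\sqrt{(1-{\rm Cin}\,\lambda)^2+\lambda^2/2}}{{\rm Si}\,\lambda}.\tag{20}
$$

With ${\rm Si}\,2=1.605$ and ${\rm Cin}\,2=0.847$, this gives $C(2)<-0.11$. The peak is therefore inverted into a dip, however rare the collisions are. The bound is not tight: a rough evaluation of Eq. (18) by hand gives $C(1)\approx-0.5$.

At large $\lambda$, the frequency drift detunes the pair resonance and the peak slowly returns:

$$
1-C\simeq\frac{3\pi^2}{2\ln^2\lambda}.\tag{21}
$$

The contrast thus changes sign at least twice as $\lambda$ increases.

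### D. Interaction pulses

Equations (14) and (15) also hold for a time-dependent $\mu(s)$, placed inside the integrals. Suppose that interactions are applied only during a pulse, after the ring has formed. Then $J=1$ and $P=A$. A pulse far from $t/2$ leaves $C=1$, because $K_1$ vanishes there.

Consider a pulse centered at $t/2$, of area $\theta=\int\mu\,ds$ and duration $T$, with $1/\epsilon_0\ll T\ll\tau$. During the pulse, $K_1\simeq K_2\simeq1$ and $\Delta^0\simeq b(t)$. Equation (15) gives $\Delta(s)=b(t)\exp(-2i\int^s\mu)$, and Eq. (14) gives $y=b(t)(1+e^{-2i\theta})/2$. Hence

$$
C=\cos2\theta.\tag{22}
$$

At $\theta=\pi/2$ backscattering is completely extinguished, while the rest of the ring is unchanged.

For a pulse of constant height and duration $\tau\ll T\ll\tau_{\rm NL}$, Eq. (17) applies with $\mathcal D=1+i\lambda/z$. The energy integral is then elementary (Appendix B):

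$$
C=-\frac12+\frac{3-\lambda^2}{2(1+\lambda^2)^3}.\tag{23}
$$

This contrast is negative for all $|\lambda|>0.62$.

The effect can be checked without using Eq. (7). Apply an instantaneous kick $\psi\to\psi e^{-i\theta I}$ at $t/2$, where $I$ is the local density in units of its mean. In a locally Gaussian speckle, $I$ is exponentially distributed. The kick multiplies the on-shell field by $\overline{Ie^{-i\theta I}}=(1+i\theta)^{-2}$. It multiplies $y=\int\psi^2$ by $\overline{I^2e^{-i\theta I}}/2=(1+i\theta)^{-3}$. Thus $1+C=2/(1+\theta^2)$, or $C\simeq1-2\theta^2$. This matches Eq. (22) at second order. Higher orders need not match, since an instantaneous kick also scatters particles off the shell.

## VI. Particle collisions

### A. Kinetic equations at finite $\lambda$

We now consider $t\sim\tau_{\rm NL}$. We take from [3] the equations for the occupations carried by the ladder and crossed series:

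$$
\partial_tf_\epsilon=\int d\epsilon_1d\epsilon_2\,W\left[(f_\epsilon+f_3)f_1f_2-f_\epsilon f_3(f_1+f_2)\right],\tag{24}
$$

$$
\partial_tf^C_\epsilon=-f^C_\epsilon\int d\epsilon_1d\epsilon_2\,W\left[f_3(f_1+f_2)-f_1f_2\right].\tag{25}
$$

Here $f_i=f_{\epsilon_i}$ and $\epsilon_3=\epsilon_1+\epsilon_2-\epsilon$. In [3], both functions start from $A_\epsilon/\nu$, and the height of the peak is $n_C=\int d\epsilon\,A_\epsilon f^C_\epsilon$. The kernel is given by the golden rule in the eigenbasis of $H$,

$$
W=\frac{4\pi\mu^2}\nu\int d^dr\;\overline{\varrho_\epsilon\varrho_{\epsilon_1}\varrho_{\epsilon_2}\varrho_{\epsilon_3}},\qquad\varrho_\epsilon(\mathbf r)=\langle\mathbf r|\delta(\epsilon-H)|0\rangle.\tag{26}
$$

First-order vertices can modify this description in three places.

The first is the initial condition. The ring forms long before collisions act, so $f_\epsilon(0)=f^C_\epsilon(0)=P_\epsilon/\nu$, with $P$ given by Eq. (10). From now on we write $P_\epsilon(t)=\nu f_\epsilon(t)$.

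The second is the collision vertex. An extra rung in the density channel is proportional to $\int d\epsilon\,(P_\epsilon-P_{\epsilon+\omega})$, which vanishes. An extra rung in the pair channel, at total momentum $Q$, is of order $\lambda/\max(1,Q\ell)$. It matters only for $Q\lesssim1/\ell$, that is, for $r\gtrsim\ell$ in Eq. (26). We show below that the pair channel is subleading at these distances.

The third is the midpoint. To treat it, we separate the ladder and crossed series in Sec. V B. The factor $M_\epsilon=A_\epsilon J^*(\epsilon)$ in $K_1$ is a crossed series, which pairs the first half of one path with the second half of the other. The factors $P_\epsilon$ are ladders that end at $t/2$. In these terms, the amplitude (17) is $y^0-i\pi\mu M\Delta^0/\mathcal D$. In units of $1/\nu\mathcal V$, the spectral densities of the sources are

$$
\overline{|y^0|^2}=AP+|M|^2,\qquad\overline{\Delta^0y^{0*}}=2PM^*,\qquad\overline{|\Delta^0|^2}=2P^2.
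$$

Subtracting the background $AP$ leaves

$$
n_C=\frac1\nu\int d\epsilon\,|M_\epsilon|^2\left(1-4\sin^2\delta_\epsilon+2\sin^2\delta_\epsilon\right).\tag{27}
$$

Every term contains the same two crossed halves, multiplied by a function of the ladders alone.

Collisions inside the midpoint window are negligible, by Eq. (2). Outside it, they evolve the ladders into $P_\epsilon(t/2)$, and the crossed halves into $|M_\epsilon|^2=\nu A_\epsilon f^C_\epsilon(t)$. A small offset $q\ll1/\ell$ from backscattering multiplies $|M|^2$ by the usual factor $e^{-Dq^2t}$, where $D=k_0\ell/md$ is the diffusion coefficient [1]. We obtain

$$
\boxed{\,n_C(-\mathbf k_0+\mathbf q,t)=e^{-Dq^2t}\int d\epsilon\,A_\epsilon\,f^C_\epsilon(t)\,\cos2\delta_\epsilon(t/2)\,}\tag{28}
$$

where $\delta_\epsilon(t/2)$ is computed from Eq. (11) with $P_\epsilon(t/2)$. For $\lambda\to0$ and $q=0$, this is the expression for the peak given in [3].

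### B. Decay rates

It remains to evaluate Eq. (26). The relevant energies differ by amounts of order $1/\tau$, which are small compared with $\epsilon_0$.

We first replace each $\varrho$ by its average. This average is $\nu J_0(k_0r)e^{-r/2\ell}$ in two dimensions, with $J_0$ the Bessel function, and $\nu e^{-r/2\ell}\sin(k_0r)/k_0r$ in three. The spatial integrals of their fourth powers are $3\nu^4\ln(k_0\ell)/\pi k_0^2$ and $\pi^2\nu^4/k_0^3$, respectively. Both are dominated by $r\ll\ell$. The kernel is then a constant, $W=\nu^2\Gamma$, with

$$
\Gamma=\frac{3\mu^2}{\pi\epsilon_0}\ln(k_0\ell)\quad(d=2),\qquad\Gamma=\frac{\pi\mu^2}{\epsilon_0}\quad(d=3).\tag{29}
$$

For $r\gg\ell$, the four factors in Eq. (26) instead pair into two diffusion propagators, a contribution not included in [3]. The Fourier transform of $\overline{\varrho_\epsilon\varrho_{\epsilon+\omega}}$ is $(\nu/\pi)\,{\rm Re}\,(Dq^2-i\omega)^{-1}$ [16]. In two dimensions, the pairing $(\epsilon\,\epsilon_1)(\epsilon_2\,\epsilon_3)$ gives

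$$
\delta W=\frac{4\mu^2\nu}\pi\int\frac{d^2q}{(2\pi)^2}\frac{D^2q^4}{(D^2q^4+\omega^2)^2}=\frac{\mu^2\nu}{4\pi D|\omega|},\tag{30}
$$

for $\omega=\epsilon-\epsilon_1$ and $|\omega|\tau\ll1$. The pairing with $\epsilon_1\leftrightarrow\epsilon_2$ contributes equally.

The third pairing is the pair channel. It is proportional to $(|\epsilon_1-\epsilon_2|+|\epsilon-\epsilon_3|)^{-1}$, which is integrable over the two energies and gives no logarithm. In three dimensions, all three terms are integrable and are smaller than $\nu^2\Gamma$ by a factor $1/k_0\ell$.

The bracket in Eq. (24) vanishes at $\omega=0$, so the singularity (30) adds no logarithm to the evolution of the ring. The bracket in Eq. (25) tends instead to $f_2^2$, and the integral over $\omega$ is logarithmic. It is cut off at $|\omega|\sim1/t$, because slower fluctuations shift the phases of the two reversed paths equally [15].

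Using $\nu D=\epsilon_0\tau/2\pi$, we find $f^C_\epsilon(t)=f^C_\epsilon(0)e^{-\Phi(t)}$. In three dimensions $\Phi=\Gamma t$. In two dimensions,

$$
\Phi(t)=\frac{3\mu^2t}{\pi\epsilon_0}\ln(k_0\ell)+\frac{2\mu^2}{\epsilon_0\tau}\ln\!\left(\frac t\tau\right)\int_0^tds\int d\epsilon\,P_\epsilon^2(s).\tag{31}
$$

Equation (31) has logarithmic accuracy and applies up to times of order $1/\Gamma$. We have not computed the constants under the logarithms. For $\lambda\ll1$ and $\Gamma t\ll1$, it reduces to

$$
\Phi=\frac{\mu^2t}{\pi\epsilon_0}\left[3\ln(k_0\ell)+2\ln(t/\tau)\right].
$$

The two-dimensional decay is thus neither a simple exponential nor independent of the disorder. The second logarithm affects only the peak. It goes in the direction of the discrepancy noted in [3], where the peak required a larger fitted coupling than the ring ($1.3g$ against $1.1g$). Those simulations found no dependence on the disorder, but their mean free path approached the size of the box at the weakest disorder. We do not claim a quantitative comparison with them.

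Finally, Eq. (28) predicts the fate of the dip. With a constant kernel, Eq. (24) gives $\partial_t\tilde P=-\Gamma(1-|\tilde P|^2)\tilde P$. Hence $|\tilde P(u)|$ decreases to zero for every $u\ne0$, and Eq. (11) gives $\mathcal D\to1$. A dip therefore turns back into a weak peak before it disappears.

## VII. Conclusion

We have described CBS after a quench at any fixed value of $g\rho_0\tau$, in the limit of weak disorder. Before collisions act, the ring and the contrast are given explicitly by Eqs. (13) and (18). The contrast is controlled by a phase-conjugate echo emitted at half the observation time, which can invert the peak. At later times, Eqs. (28), (29) and (31) generalize and correct the decay law of [3].

The regime of inversion is accessible numerically. The simulations of the ring in [17] already used $\lambda\simeq1$ and $k_0\ell=36$, without analyzing CBS. Quantitative tests in two dimensions may need weaker disorder, since some neglected diagrams decrease only as $(k_0\ell)^{-1/2}$. The pulse of Eq. (22), applied with a Feshbach resonance, would give the clearest experimental signature. The constants in Eq. (31) and the crossover to $\lambda^2\sim k_0\ell$ remain open.

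## Appendix A: Order of a diagram

Each term in the expansion of $\psi_{\mathbf k}(t)$ is a tree. Its leaves carry $\mathbf k_0$ at time $0$, and its root carries $\mathbf k$ at time $t$. A line of momentum $\mathbf p$ and duration $s$ contributes $e^{-i\xi_{\mathbf p}s}$, or the complex conjugate.

A diagram for $n(-\mathbf k_0,t)$ consists of a tree and a conjugate tree, with $r$ interaction vertices and $L+1$ disorder correlators in total. Fixing the root momentum leaves $L$ loop momenta. Every line momentum is an integer combination of these and of $\mathbf k_0$.

We put two lines in the same class if their momenta are identically equal or opposite. Let $c=1,\dots,L'$ label the classes other than $\pm\mathbf k_0$. Each momentum transfer is a difference of line momenta, so the classes and $\mathbf k_0$ span the loop momenta. Hence $L'\ge L$.

The integrand of the time integrals is $\exp(-i\sum_c\xi_cu_c)$, where $u_c$ is the total duration of class $c$, with conjugate lines counted negatively. These $u_c$ are linearly independent functions of the vertex times. Indeed, suppose that $\sum_c\alpha_cu_c$ is constant. Give weight $\alpha_c$ to the lines of class $c$, and weight zero to the class $\pm\mathbf k_0$. Differentiating with respect to each vertex time shows that the weight is conserved at that vertex, as an energy would be. All leaves have weight zero, so all weights vanish by induction toward the root.

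The time integral is therefore the Fourier transform of a bounded function of the $u_c$, supported in a region of size $t$. It is at most of order $t^{2L+2+r}$, and it decays as soon as any $|\xi_c|$ exceeds $1/t$. Each class is thus confined to a shell of relative thickness $1/\epsilon_0t$. There are two cases.

If $L'=L$, the classes can be used as integration variables. Each integral gives a factor of order $\nu/t$, and the diagram is at most of order

$$
\gamma^{L+1}\mu^r\,t^{2L+2+r}\left(\frac\nu t\right)^{L}\sim\frac t\nu\left(\frac t\tau\right)^{L+1}(\mu t)^r.
$$

No power of $1/k_0\ell$ appears, and each interaction vertex costs a factor $\mu t$.

If $L'>L$, we choose $L$ classes $\mathbf p_i$ that form a basis together with $\mathbf k_0$. A remaining class has momentum $\beta_0\mathbf k_0+\sum_i\beta_i\mathbf p_i$. For $d\ge2$, its modulus equals $k_0$ for all directions of the on-shell $\mathbf p_i$ only if it is plus or minus a single basis vector, which is excluded. It therefore lies in the shell only for a fraction of the directions that vanishes as a power of $1/k_0\ell$.

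For a collision, this fraction is $1/k_0\ell$, up to a logarithm. For tangent shells, such as $\mathbf p$ and $2\mathbf k_0-\mathbf p$, it is $(k_0\ell)^{-(d-1)/2}$. Regions far off shell do not change the conclusion. There, each loop gives at most $\nu\epsilon_0$ in place of $\nu/t$, while each class gives at most $1/\epsilon_0$ in place of $t$.

In a surviving diagram, every line momentum is thus plus or minus a basis vector. At an interaction vertex, four such momenta sum to zero, so they must cancel in pairs. The three possible pairings are the conditions (5). For the background, the same argument applies with $\mathbf k$ as a further fixed basis vector.

## Appendix B: Properties of the contrast

We write $\mathcal D=R+iY$ and $x=2\epsilon\tau$, and define

$$
\langle X\rangle=\int d\epsilon\,A_\epsilon X=\int\frac{dx}{\pi}\frac{X}{1+x^2}.
$$

Then $\langle Y\rangle={\rm Si}\,\lambda$, and Eq. (18) takes the two equivalent forms

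$$
1-C=\frac2{\langle Y\rangle}\left\langle\frac{Y^3}{R^2+Y^2}\right\rangle,\qquad1+C=\frac2{\langle Y\rangle}\left\langle\frac{YR^2}{R^2+Y^2}\right\rangle.\tag{B1}
$$

Reversing the signs of $\lambda$ and $\epsilon$ conjugates $\mathcal D$, so $C$ is even in $\lambda$.

At small $\lambda$, we have $R\simeq1$ and $Y\simeq2\lambda/(1+x^2)$. The averages $\langle(1+x^2)^{-1}\rangle=1/2$ and $\langle(1+x^2)^{-3}\rangle=5/16$ give Eq. (19).

To prove Eq. (20), we use $2Y|R|\le R^2+Y^2$ and the Cauchy–Schwarz inequality:

$$
1+C\le\frac{\langle|R|\rangle}{{\rm Si}\,\lambda}\le\frac{\langle R^2\rangle^{1/2}}{{\rm Si}\,\lambda}.
$$

The function $E(z)=\mathcal D(z)-\mathcal D(1)$ is bounded and analytic for ${\rm Re}\,z\ge1/2$, and it vanishes at $z=1$. Poisson's formula gives $\langle E\rangle=\langle E^2\rangle=0$. Consequently,

$$
\langle R^2\rangle=(1-{\rm Cin}\,\lambda)^2+\tfrac12\langle|E|^2\rangle.
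$$

An integration by parts in Eq. (12) gives

$$
E=(1-z)\int_0^1dw\,w^{z-1}\bar h(w),\qquad\bar h(w)=\frac1w\int_0^wh(w')\,dw'.
$$

On the line ${\rm Re}\,z=1/2$ we have $|1-z|=|z|$. The Plancherel formula for the Mellin transform then gives $\langle|E|^2\rangle=\int_0^1|\bar h|^2dw$. This is at most $\lambda^2$ because $|h|\le\lambda$, and Eq. (20) follows.

For $\lambda\to\infty$ at fixed $x$, the Riemann–Lebesgue lemma gives

$$
\mathcal D(z)-\mathcal D(1)\to\int_0^1dw\,\frac{1-w^{z-1}}{1-w}.
$$

This is the digamma function up to a real constant, and its imaginary part is $-(\pi/2)\tanh(\pi x/2)$. Hence $R\simeq-\ln\lambda$ and $Y\to\pi F$, where $F=(1+e^{\pi x})^{-1}$. Energies with $|x|>X$ carry a weight of order $1/X$ and do not affect the leading term.

Since $F(-x)=1-F(x)$, we have $\langle F^3\rangle=[1-3\langle F(1-F)\rangle]/2$. The integral $\int dx\,{\rm sech}^2(\pi x/2)/(1+x^2)=\pi/3$ gives $\langle F(1-F)\rangle=1/12$, so $\langle F^3\rangle=3/8$. With ${\rm Si}\,\lambda\to\pi/2$, Eq. (B1) yields Eq. (21).

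For the long pulse, $\mathcal D=1+i\lambda/z$ and $\langle Y\rangle=\lambda$. Equation (B1) becomes

$$
1-C=\frac{16\lambda^2}\pi\int\frac{dx}{(1+x^2)^3\,[1+(x-2\lambda)^2]}.
$$

With $\zeta=(1-ix)^{-1}$, one has $(1+x^2)^{-3}={\rm Re}\,(3\zeta+3\zeta^2+2\zeta^3)/8$. Poisson's formula evaluates this expression at $x=2\lambda+i$, where $\zeta=1/[2(1-i\lambda)]$. The result is

$$
1-C=\frac{\lambda^2(10+9\lambda^2+3\lambda^4)}{2(1+\lambda^2)^3},
$$

which is Eq. (23).

## References

[1] N. Cherroret, T. Karpiuk, C. A. Müller, B. Grémaud, and C. Miniatura, Phys. Rev. A **85**, 011604 (2012).

[2] F. Jendrzejewski *et al.*, Phys. Rev. Lett. **109**, 195302 (2012).

[3] T. Scoquart, T. Wellens, D. Delande, and N. Cherroret, Phys. Rev. Research **2**, 033349 (2020); arXiv:2006.02889.

[4] N. Cherroret, T. Scoquart, and D. Delande, Ann. Phys. **435**, 168543 (2021).

[5] G. Schwiete and A. M. Finkel'stein, Phys. Rev. A **88**, 053611 (2013).

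[6] M. Hartung, T. Wellens, C. A. Müller, K. Richter, and P. Schlagheck, Phys. Rev. Lett. **101**, 020603 (2008).

[7] T. Wellens and B. Grémaud, Phys. Rev. Lett. **100**, 033902 (2008); Phys. Rev. A **80**, 063827 (2009).

[8] T. Hartmann *et al.*, "Weak localization with nonlinear bosonic matter waves," arXiv:1112.5603.

[9] R. Chrétien and P. Schlagheck, "Inversion of coherent backscattering with interacting Bose-Einstein condensates in two-dimensional disorder: a truncated Wigner approach," arXiv:2012.12117.

[10] R. Shankar, Rev. Mod. Phys. **66**, 129 (1994).

[11] V. E. Zakharov, V. S. L'vov, and S. S. Starobinets, Sov. Phys. Usp. **17**, 896 (1975).

[12] T. Micklitz, C. A. Müller, and A. Altland, Phys. Rev. B **91**, 064203 (2015); K. Müller *et al.*, Phys. Rev. Lett. **114**, 205301 (2015).

[13] H. Zhou and Y. Wan, "Photon echo from Maki-Thompson interference in a fluctuating s-wave superconductor," arXiv:2610.16462.

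[14] A. I. Larkin, JETP Lett. **31**, 219 (1980).

[15] B. L. Altshuler, A. G. Aronov, and D. E. Khmelnitsky, J. Phys. C **15**, 7367 (1982).

[16] E. Akkermans and G. Montambaux, *Mesoscopic Physics of Electrons and Photons* (Cambridge University Press, 2007).

[17] T. Scoquart, P.-É. Larré, D. Delande, and N. Cherroret, EPL **132**, 66001 (2020); arXiv:2012.05526.
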